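\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\Z}{\mathbb Z}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\wt}[5]{w\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\,\middle|\,#5\right)}
\DeclareMathOperator*{\Pf}{Pf}

\begin{document}

\title[Rotationally symmetric states of the 8VSOS model]
{Half-turn and quarter-turn symmetric states\\ of the 8VSOS model,
with applications\\ to three-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
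We compute the half-turn and quarter-turn symmetric partition functions of the
8VSOS model on a square of even size with domain wall boundary conditions. This
extends Kuperberg's factorizations from the six-vertex model to elliptic
weights. The half-turn formula holds separately for each value of the central
height, and we use it to find the distribution of that height in the
thermodynamic limit. As applications, we determine the limiting law of the
central colour in a weighted half-turn symmetric three-colouring, and count
quarter-turn symmetric three-colourings by colour.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_n$ be the number of $n\times n$ alternating sign matrices and $C_n$ the
number of cyclically symmetric plane partitions in a cube of side $n$. Proving
conjectures of Robbins, Kuperberg \cite{Ku} showed that $A_nC_n$ alternating
sign matrices of size $2n$ are invariant under a half-turn, and that
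$A_n^3C_n$ of size $4n$ are invariant under a quarter-turn. Behind these
products lie factorizations for the inhomogeneous six-vertex model. The
half-turn partition function is the Izergin--Korepin determinant \cite{ICK}
times a second determinant, and the quarter-turn partition function is a
product of two pfaffians.

Baxter's 8VSOS model \cite{B2} has the same states as the six-vertex model, but
its weights are elliptic and depend on a height function. Among its special
cases are the three-colourings of the square lattice with an arbitrary weight
for each colour \cite{B1}. The partition function is known for ordinary domain
walls \cite{PRS,R1} and for domain walls with a reflecting end \cite{Fi}, and
the corresponding three-colourings were counted in \cite{R2,H}. To our
knowledge, no formula has been given for either of the two rotational symmetry
classes.

In this paper we solve the model for both classes. The half-turn partition
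function $H_{n,k}$ of size $2n$, with corner height $\la$ and central height
$\la+2k$, turns out to be
$$H_{n,k}(\la)=G_{n,k}\,Z_n(\la+k).$$
Here $Z_n$ is the ordinary domain wall partition function, and $G_{n,k}$ is an
explicit sum that does not involve $\la$. The shift of $\la$ by $k$ is invisible
in the six-vertex model, which is why the sum over $k$ factors in that case. A
quarter-turn reverses the heights, so it leaves only three choices for the
dynamical parameter. For each choice we obtain a product of two elliptic
pfaffians.

The paper is organized as follows. After preliminaries in \S\ref{s:theta}, we
define the partition functions and derive their basic properties in
\S\ref{s:model}. The two factorizations are Theorems \ref{t:ht} and \ref{t:qt}.
In \S\ref{s:limit} we find the limiting distribution of the central height for
positive weights, see Theorem \ref{t:limit}. Such distributions are usually
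computed with corner transfer matrices, under assumptions on their infinite
volume limit; here we need no such assumption. Three-colourings are treated in
\S\ref{s:col}. Like Kuperberg, we consider only even sizes. Our limit theorem
concerns symmetric states, that is, the apex of a cone, and does not give local
height probabilities in the plane.

The factorizations are proved by the interpolation method of Korepin and
Izergin, and \S\ref{s:limit} uses Rosengren's formula for $Z_n$ \cite{R1}. For
the six-vertex model, half-turn symmetry was further studied by Razumov and
Stroganov \cite{RS}, who treated odd sizes, and by Bleher and Liechty
\cite{BL2}, who found the asymptotics of the total partition function. The
discrete Coulomb gas in \S\ref{s:limit}, and its saturation near the origin,
appear in work on the antiferroelectric six-vertex model by Zinn-Justin
\cite{ZJ} and by Bleher and Liechty \cite{BL1}.

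\section{Theta functions}\label{s:theta}

We write $\theta_\sigma(z)=\theta_\sigma(z|\tau)$ for the Jacobi theta functions
$$\theta_1(z)=2\sum_{j\ge0}(-1)^je^{\pi i\tau(j+1/2)^2}\sin((2j+1)\pi z),\qquad
\theta_3(z)=\sum_{j\in\Z}e^{\pi i\tau j^2+2\pi ijz},$$
$\theta_2(z)=\theta_1(z+\hf)$ and $\theta_4(z)=\theta_3(z+\hf)$; see \cite{WW}
for their classical properties. Fix $\eta\notin\Z+\tau\Z$ and $r\in\{2,3,4\}$,
and put
$$[x]=\theta_1(\eta x),\qquad \an x=\theta_r(\eta x).$$
Thus $[x]$ is odd and $\an x$ is even. The sum of the entries of a vector $x$
is denoted $|x|$.

\begin{definition}
Let $\Theta_N^\sigma(t)$ be the space of entire functions $f$ such that
$f(x)/\big([x]^{N-1}\theta_\sigma(\eta(x-t))\big)$ has periods $1/\eta$ and
$\tau/\eta$.
\end{definition}

When two such functions are multiplied, the parameters $N$ and $t$ are added,
and the labels $\sigma\in\{1,2,3,4\}$ are multiplied in the Klein four-group
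with identity $1$. Abel's theorem on the zeros of an elliptic function gives the
following test.

\begin{lemma}\label{l:zero}
Suppose that $f\in\Theta_N^\sigma(t)$ vanishes at points $a_1,\dots,a_N$ that
are distinct modulo the periods. If $\theta_\sigma(\eta(|a|-t))\ne0$, then $f=0$.
\end{lemma}

With $\Phi(x)=\an x/(\an0[x])$, Frobenius' determinant \cite{Fr} gives
\begin{equation}\label{frob}
\det_{1\le i,j\le n}\Phi(x_i-y_j)=\frac{\an{|x|-|y|}}{\an0}\,
\frac{\prod_{i<j}[x_j-x_i][y_i-y_j]}{\prod_{i,j}[x_i-y_j]}.
\end{equation}

The remaining identities are used only from \S\ref{s:limit} on. Let $\tau=iT$
with $T>0$, let $0<\eta<1$, and write
$$\bar\eta=1-\eta,\quad \kappa=\eta\bar\eta,\quad \ep=2\pi/T,\quad
E(z)=e^{-\ep z^2/2},\quad \Z'=\Z+\hf.$$
Completing the square gives
\begin{equation}\label{sq}
E(a)^\eta E(b)^{\bar\eta}=E(\eta a+\bar\eta b)\,E(a-b)^\kappa.
\end{equation}
By Jacobi's imaginary transformation,
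\begin{equation}\label{jac}
\sqrt T\,\theta_4(z)=\sum_{y\in\Z'}E(y-z),\qquad
\sqrt T\,\theta_1(z)=\sum_{y\in\Z'}(-1)^{y-1/2}E(y-z).
\end{equation}
We need Kronecker's expansion in the form
\begin{equation}\label{kron}
\frac{\theta_1'(0)\theta_4(a+z)}{\theta_4(a)\theta_1(z)}
=\ep\sum_{j\in\Z}\frac{e^{\ep z(j-a)}}{1+e^{\ep(j-a)}},
\qquad a\in\mathbb R,\quad 0<z<1.
\end{equation}
Indeed, by Poisson summation the right side equals
$\sum_m\pi e^{-2\pi ima}/\sin\pi(z-m\tau)$, which has the same poles, residues
and multipliers in $z$ as the left side. Finally, the reciprocal of a theta
function has the classical partial fraction expansion
$$\sum_{j\in\Z}\frac{(-1)^jq^{j(j+1)/2}}{1+xq^j}
=\frac{\prod_{j\ge1}(1-q^j)^3}{\sum_{j\in\Z}q^{j(j-1)/2}x^j}.$$
Taking $q=e^{-\ep\bar\eta}$ and $x=q^{1/2-u}$, and using \eqref{jac}, we get
\begin{equation}\label{appell}
\sum_{y\in\Z'}\frac{(-1)^{y-1/2}E(y)^{\bar\eta}}{1+e^{\ep\bar\eta(u-y)}}
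=C\,\frac{E(u)^{\bar\eta}}{\theta_3(u|\tau/\bar\eta)},
\end{equation}
where $C>0$ is independent of $u$.

\section{The 8VSOS model}\label{s:model}

A \emph{state} of size $N$ with corner $\la$ is an array of heights
$(h_{ij})_{0\le i,j\le N}$ in which neighbours differ by $\pm1$ and
$$h_{0j}=h_{j0}=\la+j,\qquad h_{Nj}=h_{jN}=\la+N-j.$$
For $1\le i,j\le N$, the \emph{block} $(i,j)$ is the $2\times2$ subarray
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $d=h_{ij}$. The
numbers $(b+c-a-d)/2$ form an alternating sign matrix, and each such matrix
arises from one state.

We give a block the weight
$$\wt abcdv=\begin{cases}
[\hf+v]/([1]\an b),& a\ne d,\\[1mm]
[\hf-v]/([1]\an a),& b\ne c,\\[1mm]
\an{\tfrac{a+b}2+(a-b)v}/(\an a\an b),& a=d,\ b=c,
\end{cases}$$
where $v=x_i-y_j$ for the block $(i,j)$. An interior entry $h$ has weight
$\an h$. The block weight is unchanged by $a\leftrightarrow d$, by
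$b\leftrightarrow c$, and by negating all four heights. Exchanging the two
columns of a block has the same effect as $v\mapsto-v$.

These are the usual weights in a gauge adapted to rotations. Namely,
$\an b\,\wt abcd{u+\hf}$ arises from the weights in \cite[\S3]{R1} by shifting
all heights by a half-period and multiplying by
$(-1)^{(b-c)/2}e^{\alpha(b-c)}e^{\alpha u(a+d-b-c)}$, for a constant $\alpha$.
These factors cancel from Baxter's star-triangle relation \cite{B2}, which
becomes
\begin{multline}\label{ybe}
\sum_e\an e\,\wt{a_0}e{a_1}{a_2}{\hf+v'-v}\wt{a_0}{b_0}e{b_1}v
\wt e{b_1}{a_2}{b_2}{v'}\\
=\sum_e\an e\,\wt{a_0}{b_0}{a_1}e{v'}\wt{a_1}e{a_2}{b_2}v
\wt{b_0}{b_1}e{b_2}{\hf+v'-v}.
\end{multline}

Let $x,y\in\mathbb C^n$ and $\Pi_N=\prod_{j=1}^{N-1}\an{\la+j}$. Parameters are
taken to be generic; our identities extend to other values by continuity. The
ordinary partition function is
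$$Z_n(x;y;\la)=\Pi_n^2\sum_{\text{states of size }n}\
\prod_{\text{blocks}}w\prod_{\text{interior entries}}\an h.$$

For states of size $2n$, we extend the parameters by $x_{2n+1-i}=x_i$ and
$y_{2n+1-i}=y_i$. A state is \emph{half-turn symmetric} if
$h_{2n-i,2n-j}=h_{ij}$. Its \emph{reduced weight} is the product of one factor
$w$ for each orbit of blocks and one factor $\an h$ for each orbit of interior
entries other than the centre. We define
$$H_{n,k}(x;y;\la)=\Pi_{2n}\sum\text{reduced weight},$$
summed over the half-turn symmetric states with $h_{nn}=\la+2k$. This is zero
unless $0\le k\le n$.

Next, let $n$ be even, $\la=-n$ and $y=x$. A state of size $2n$ is
\emph{quarter-turn symmetric} if $h_{j,2n-i}=-h_{ij}$, which means that its
alternating sign matrix is invariant under a quarter-turn. The weights are
again constant on orbits. Defining reduced weights with respect to these
orbits, we put
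$$Q_n(x)=\prod_{j=0}^{n-1}\an j\sum\text{reduced weight},$$
summed over the quarter-turn symmetric states. The three values of $r$ are the
three choices mentioned in the introduction. For $n=0$ we set
$$Z_0=1/\an\la,\qquad H_{0,k}=\delta_{k0}/\an\la,\qquad Q_0=1.$$

\begin{lemma}\label{l:sym}
The functions $Z_n$ and $H_{n,k}$ are symmetric in $x$ and symmetric in $y$.
The function $Q_n$ is symmetric in $x$.
\end{lemma}

\begin{proof}
Consider a rectangular array with fixed boundary entries, which increase along
the left side and along the top. Let $p$ be its right side, $q$ its bottom side
and $A(x;y)_{p,q}$ its total weight, summed over the interior entries. Let $x'$
be $x$ with $x_i$ and $x_{i+1}$ exchanged, and put $u=x_{i+1}-x_i$.

If $a_2=a_0+2$ and $v'-v=u$, the left side of \eqref{ybe} has only the term
$e=a_1$, and its first two factors have product $[1+u]/[1]$. Applying
\eqref{ybe} once for each column, we obtain
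\begin{equation}\label{exch}
\frac{[1+u]}{[1]}A(x;y)_{p,q}=\sum_{p'}A(x';y)_{p',q}\,\an{p_i'}\,
\wt{p_{i-1}}{p_i}{p_i'}{p_{i+1}}{\hf+u},
\end{equation}
where $p'_j=p_j$ for $j\ne i$. By transposition, the same relation holds for
columns, with $u=y_i-y_{i+1}$.

If $p$ is monotone, \eqref{exch} says that $A(x;y)_{p,q}=A(x';y)_{p,q}$. This
applies to the whole square for $Z_n$, and to the upper half of the square for
$H_{n,k}$. Symmetry in $y$ follows by transposition.

A quarter-turn symmetric state is determined by its upper left quadrant. Thus,
up to a constant,
$Q_n(x)=\sum_pA(x;x)_{p,-p}\prod_{j=1}^{n-1}\an{p_j}$, where $p_0=p_n=0$. Apply
the row relation to $Q_n(x)$ and the column relation to $Q_n(x')$. By the
symmetries of $w$, both functions become, after multiplication by $[1+u]/[1]$,
$$\sum_{p,p'}A(x';x)_{p',-p}\,\an{p_i'}\,
\wt{p_{i-1}}{p_i}{p_i'}{p_{i+1}}{\hf+u}\prod_{j=1}^{n-1}\an{p_j}.$$
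Hence they are equal.
\end{proof}

\begin{lemma}\label{l:theta}
As functions of $x_1$,
\begin{gather*}
Z_n\in\Theta_n^r(|y|+\la+n/2),\qquad H_{n,k}\in\Theta_{2n}^r(2|y|+\la+n),\\
Q_n\in\Theta_{2n-2}^r(2x_2+\dots+2x_n).
\end{gather*}
\end{lemma}

\begin{proof}
Every state of size $N$ has an index $1\le l\le N$ such that $h_{1j}=\la+j+1$
for $j<l$ and $h_{1j}=\la+j-1$ for $j\ge l$. The first row of blocks has weight
\begin{equation}\label{row}
\prod_{j<l}\frac{[\hf+x_1-y_j]}{[1]\an{\la+j}}\cdot
\frac{\an{\la+l-\hf-x_1+y_l}}{\an{\la+l-1}\an{\la+l}}\cdot
\prod_{j>l}\frac{[\hf-x_1+y_j]}{[1]\an{\la+j-1}},
\end{equation}
which lies in $\Theta_N^r(y_1+\dots+y_N+\la+N/2)$. In $Z_n$ and $H_{n,k}$,
nothing else depends on $x_1$.

In the quarter-turn case, $h_{1,2n-1}=-h_{11}$ forces $1<l<2n$. The corner
blocks have $v=0$, so $x_1$ enters only through the factors of \eqref{row} from
columns $2,\dots,2n-1$. As $\la=-n$, their product lies in the stated space.
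\end{proof}

In the following recursions, a function of size $n-1$ has the variables
$x_2,\dots,x_n$ and $y_2,\dots,y_n$. We write
$$L_\pm=\prod_{j=2}^n\frac{[\hf\pm(x_1-y_j)][\hf\pm(x_j-y_1)]}{[1]^2}.$$

\begin{lemma}\label{l:rec}
If $x_1=y_1-\hf$, then
$$Z_n(\la)=L_-Z_{n-1}(\la),\qquad H_{n,k}(\la)=L_-^2H_{n-1,k}(\la).$$
If $x_1=y_1+\hf$, then
$$Z_n(\la)=L_+Z_{n-1}(\la+1),\qquad H_{n,k}(\la)=L_+^2H_{n-1,k-1}(\la+2).$$
\end{lemma}

\begin{proof}
Let $x_1=y_1-\hf$. Then \eqref{row} vanishes unless $l=1$, in which case
$h_{1j}=h_{j1}=\la+j-1$ for all $j\ge1$. For $n=1$ the result follows directly
from \eqref{row}, so let $n\ge2$.

For $Z_n$, deleting row and column $0$ leaves an arbitrary state of size $n-1$
with corner $\la$. The deleted blocks contribute $L_-/(\an\la\Pi_n^2)$. The
interior entries that become boundary entries contribute $\an\la\Pi_{n-1}^2$.
This gives the first identity.

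For $H_{n,k}$, deleting the whole boundary leaves an arbitrary half-turn
symmetric state of size $2n-2$, with the same corner and central height. The
deleted orbits of blocks are represented by the first row and by the blocks
$(i,1)$ with $1<i<2n$. They contribute $L_-^2/(\an\la\Pi_{2n}\Pi_{2n-1})$. The
orbits of the new boundary entries contribute $\an\la\Pi_{2n-1}\Pi_{2n-2}$. This
gives the second identity.

Finally, replacing $h_{ij}$ by $-h_{i,N-j}$ and using Lemma \ref{l:sym} shows that
\begin{align*}
Z_n(x;y;\la)&=Z_n(-x;-y;-\la-n),\\
H_{n,k}(x;y;\la)&=H_{n,n-k}(-x;-y;-\la-2n).
\end{align*}
These relations transform the first pair of identities into the second.
\end{proof}

\section{Half-turn symmetry}\label{s:ht}

Define
\begin{multline}\label{G}
G_{n,k}(x;y)=\frac1{[1]^{n^2}}
\sum_{\substack{S\subseteq\{1,\dots,n\}\\ \#S=k}}\
\prod_{i\in S,\,j\notin S}\frac{[1+y_i-y_j]}{[y_j-y_i]}\\
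\times\prod_{i=1}^n\Bigg(\prod_{j\in S}[\hf+x_i-y_j]
\prod_{j\notin S}[\hf-x_i+y_j]\Bigg),
\end{multline}
so that $G_{0,k}=\delta_{k0}$. Sums of this kind occur in the work of Kajihara
and Noumi \cite{KN}. Our first main result is the following.

\begin{theorem}\label{t:ht}
For all $n$ and $k$,
$$H_{n,k}(x;y;\la)=G_{n,k}(x;y)\,Z_n(x;y;\la+k).$$
\end{theorem}

\begin{proof}
Clearly, $G_{n,k}$ is symmetric in $x$ and in $y$. As a function of $x_1$, it
lies in $\Theta_n^1(|y|+n/2-k)$. We claim that
\begin{equation}\label{Grec}
G_{n,k}\big|_{x_1=y_1-1/2}=L_-G_{n-1,k},\qquad
G_{n,k}\big|_{x_1=y_1+1/2}=L_+G_{n-1,k-1}.
\end{equation}
In the first case only terms with $1\notin S$ survive, and for $j\in S$ we have
$$\frac{[1+y_j-y_1]}{[y_1-y_j]}\,[\hf+x_1-y_j]=[\hf-x_1+y_j].$$
In the second case only terms with $1\in S$ survive, and for $j\notin S$ we have
$$\frac{[1+y_1-y_j]}{[y_j-y_1]}\,[\hf-x_1+y_j]=[\hf+x_1-y_j].$$
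Collecting the other factors that involve $x_1$ or $y_1$ gives \eqref{Grec}.

We now use induction on $n$, starting from $n=0$. By Lemma \ref{l:theta}, both
sides of the theorem lie in $\Theta_{2n}^r(2|y|+\la+n)$ as functions of $x_1$.
They agree at $x_1=y_1\pm\hf$, by Lemma \ref{l:rec}, \eqref{Grec} and the
induction hypothesis. For the plus sign, this uses that
$(\la+2)+(k-1)=(\la+k)+1$. By symmetry, they agree at all $2n$ points
$y_j\pm\hf$. Since $\an{\la+n}\ne0$, Lemma \ref{l:zero} completes the proof.
\end{proof}

The factor $Z_n$ can be expressed through the same sums. From now on, let
$$\nu=|x|-|y|+n/2.$$
The next result is \cite[Theorem 5.1]{R1}, with the determinants there
evaluated. We include a proof in our normalization.

\begin{proposition}[Rosengren]\label{p:dw}
For generic $\gamma$,
\begin{equation}\label{dw}
\an{\gamma+\la+\nu}\,Z_n(x;y;\la)=\sum_{k=0}^n
\frac{\an{\gamma+\la+k}[\gamma+\nu-k]}{\an{\la+k}[\gamma]}\,G_{n,k}(x;y).
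\end{equation}
\end{proposition}

\begin{proof}
This is clear for $n=0$. For $n\ge1$, write $\nu=x_1+\nu_0$. As functions of
$x_1$, both sides lie in $\Theta^1_{n+1}(|y|+n/2-\gamma-\nu_0)$. By Lemma
\ref{l:rec}, \eqref{Grec}, symmetry and induction, they agree at the $2n\ge n+1$
points $y_j\pm\hf$. As $\gamma$ is generic, Lemma \ref{l:zero} applies.
\end{proof}

The sums $G_{n,k}$ are in turn the coefficients of a single determinant.

\begin{lemma}\label{l:det}
We have
\begin{multline}\label{det}
\sum_{k=0}^n\xi^k\frac{\an{\nu-k}}{\an0}\,G_{n,k}
=\frac{\prod_{i,j}[\hf+x_i-y_j][\hf-x_i+y_j]}
{[1]^{n^2}\prod_{i<j}[x_j-x_i][y_i-y_j]}\\
\times\det_{1\le i,j\le n}\big(\Phi(\hf+x_i-y_j)+\xi\,\Phi(\hf-x_i+y_j)\big).
\end{multline}
\end{lemma}

\begin{proof}
By linearity in the columns, the determinant is
$\sum_S(-\xi)^{\#S}\det\Phi(x_i-y_j^S)$, where $y_j^S=y_j+\hf$ for $j\in S$ and
$y_j^S=y_j-\hf$ otherwise. Evaluate each term by \eqref{frob} and compare with
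\eqref{G}. When $\#S=k$, we have $|x|-|y^S|=\nu-k$, and the total sign is
$(-1)^{k+k(n-k)+nk}=1$.
\end{proof}

\begin{remark}
When $r=4$ and $\tau\to i\infty$, we have $\an x\to1$ and the model becomes the
six-vertex model. Then $Z_n$ is the Izergin--Korepin determinant, which does
not depend on $\la$. Summing Theorem \ref{t:ht} over $k$ and using \eqref{det}
with $\xi=1$ recovers Kuperberg's product of two determinants.
\end{remark}

\section{Quarter-turn symmetry}\label{s:qt}

For $\sigma\in\{2,3,4\}$ and $n$ even, let
$$f_\sigma(u)=\frac{[u]\,\theta_\sigma(\eta u)}
{\theta_\sigma(\eta/2)\,[\hf+u][\hf-u]},$$
$$P_n^\sigma(x)=\frac1{[1]^{n(n-2)/2}}
\prod_{i<j}\frac{[\hf+x_i-x_j][\hf-x_i+x_j]}{[x_j-x_i]}
\Pf_{1\le i,j\le n}\big(f_\sigma(x_j-x_i)\big).$$

\begin{theorem}\label{t:qt}
If $\{r,r',r''\}=\{2,3,4\}$, then
$$Q_n(x)=\left(\frac{[\hf]}{[1]}\right)^{n}P_n^{r'}(x)\,P_n^{r''}(x).$$
\end{theorem}

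\begin{remark}
For $r=4$ and $\tau\to i\infty$, we obtain the two pfaffians of \cite{Ku}. For
certain points $\eta/2$ of order six, the functions $P_n^\sigma$ agree, up to
elementary factors, with the pfaffians studied in \cite{R3}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:qt}]
The function $P_n^\sigma$ is symmetric. In $x_1$, it has the quasi-periodicity
of $\Theta_{n-1}^\sigma(x_2+\dots+x_n)$. It is entire, since the prefactor
cancels the poles of the pfaffian and the pfaffian vanishes at $x_1=x_j$. Hence
both sides of the theorem lie in $\Theta_{2n-2}^r(2x_2+\dots+2x_n)$. Since
$\theta_r(0)\ne0$, it suffices by Lemma \ref{l:zero} to compare them at the
points $x_1=x_j\pm\hf$, $j\ge2$. By symmetry, we may take $x_1=x_2-\hf$.

Put
$$L=\prod_{j=3}^n\frac{[\hf-x_1+x_j][\hf+x_2-x_j]}{[1]^2}.$$
Only those terms of the pfaffian that pair $1$ with $2$ contribute. Since
$[\hf+x_1-x_j]=-[x_j-x_2]$, $[\hf-x_2+x_j]=[x_j-x_1]$ and $n$ is even, we get
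$P_n^\sigma(x)=L\,P_{n-2}^\sigma(x_3,\dots,x_n)$. The theorem thus follows by
induction once we show that
\begin{equation}\label{Qrec}
Q_n(x)=\frac{[\hf]^2}{[1]^2}\,L^2\,Q_{n-2}(x_3,\dots,x_n).
\end{equation}

Recall that $\la=-n$ and that $l>1$ in \eqref{row}. Only states with $l=2$
contribute. They have $h_{11}=\la+2$ and $h_{1j}=\la+j-1$ for $j\ge2$. The
symmetry gives
$$h_{21}=-h_{1,2n-2}=\la+3,\qquad h_{2,2n-1}=-h_{12}=\la+2n-1.$$
Therefore $h_{22}=\la+2$, and then $h_{2j}=\la+j$ for $2\le j\le2n-1$. What
remains, $(h_{ij})_{2\le i,j\le2n-2}$, is an arbitrary quarter-turn symmetric
state of size $2n-4$.

Write $d_j=\an{\la+j}$. The deleted orbits of blocks are represented by $(1,j)$
for $1\le j\le2n-1$ and by $(2,j)$ for $2\le j\le2n-2$. These two rows have
weights
$$\frac{[\hf]}{[1]d_1^2}\prod_{j=3}^{2n-1}\frac{[\hf-x_1+x_j]}{[1]d_{j-1}}
\qquad\text{and}\qquad
\frac{[\hf]}{[1]d_2}\prod_{j=3}^{2n-2}\frac{[\hf+x_2-x_j]}{[1]d_{j-1}}.$$
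The orbits of entries that no longer carry a weight are represented by $h_{1j}$
for $1\le j\le2n-2$ and by $h_{2j}$ for $2\le j\le2n-3$. They contribute
$d_2\prod_{j=1}^{2n-3}d_j\prod_{j=2}^{2n-3}d_j$. As
$[\hf-x_1+x_{2n-1}]=[1]$, the total is
$$\frac{[\hf]^2L^2}{[1]^2d_1d_{2n-2}}=\frac{[\hf]^2L^2}{[1]^2\an{n-1}\an{n-2}}.$$
With the normalization of $Q_n$, this is \eqref{Qrec}.
\end{proof}

\section{The central height}\label{s:limit}

In this section $r=4$, $\tau=iT$, $0<\eta<1$ and $\la\in\mathbb R$. We take
$x_i=v$ and $y_i=0$ for all $i$, where $|v|<\hf$. Then all weights are
positive, and $\nu=n(v+\hf)$. For rational $\eta$, this is the cyclic SOS model
of \cite{PS}.

Choose a half-turn symmetric state of size $2n$ with probability proportional
to the square root of its full weight. This is the model on the cone obtained
as the quotient of the square by the half-turn. The probability $p_n(k)$ that
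$h_{nn}=\la+2k$ is proportional to $\an{\la+2k}^{1/2}H_{n,k}$.

\begin{theorem}\label{t:limit}
Fix $T$, $\eta$ and $v$. Let $\pi_n$ be the probability distribution on $\Z$
with $\pi_n(k)$ proportional to
\begin{equation}\label{law}
\an{\la+2k}^{1/2}\sum_{\beta\in(\eta\la+\Z)/\bar\eta}
\frac{\exp\big(-\frac{\pi\kappa}{2T}\big((2k-\beta)^2+(2\nu-\beta)^2\big)\big)}
{\theta_4(\beta|\tau/\bar\eta)}.
\end{equation}
Then $\sum_k|p_n(k)-\pi_n(k)|\to0$ as $n\to\infty$, uniformly in $\la$.
\end{theorem}

\begin{remark}
In particular, the central height has tight fluctuations around $\la+2\nu$. The
formula has the shape suggested by corner transfer matrices \cite{PS}: $\beta$
labels a flat phase, the first Gaussian is a trace over two quadrants, and the
other factors in the sum give the weight of the phase. We neither use nor prove
this interpretation.
\end{remark}

We first find the asymptotics of $G_{n,k}$.

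\begin{lemma}\label{l:gauss}
There are constants $c_n>0$ such that
$$\sum_{k\in\Z}\big|G_{n,k}/c_n-E(k-\nu)^\kappa\big|\to0\qquad(n\to\infty).$$
\end{lemma}

\begin{proof}
For $m\in\Z$, put
$$\rho(m)=e^{-\ep\eta(vm+|m|/2)},\qquad
g_m(\xi)=\frac{1+\xi^{\pm1}e^{-\ep\bar\eta|m|}}{1+e^{-\ep|m|}},$$
with the plus sign if $m\ge0$ and the minus sign otherwise. By \eqref{kron} with
$a=0$, when $x_i-y_j$ is near $v$ the matrix entries in \eqref{det} are a
constant times
$$\sum_{m\in\Z}e^{-\ep\eta m(x_i-y_j-v)}\rho(m)\,\xi^{\mathbf 1(m<0)}g_m(\xi).$$
Let $X$ be a random $n$-element subset of $\Z$, with probability proportional to
$$\prod_{m,m'\in X,\ m<m'}(m'-m)^2\prod_{m\in X}\rho(m),$$
and let $K=K(X)$ be its number of negative elements. Expanding \eqref{det} by
the Cauchy--Binet formula and letting $x_i\to v$, $y_i\to0$, we obtain
\begin{equation}\label{gas}
\sum_k\xi^k\an{\nu-k}G_{n,k}=c_n'\,\mathbb E\Big(\xi^K\prod_{m\in X}g_m(\xi)\Big),
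\end{equation}
where $c_n'>0$ is independent of $\xi$.

We claim that, for each fixed $m$,
\begin{equation}\label{full}
\mathbb P(m\notin X)\to0\qquad(n\to\infty).
\end{equation}
As in any orthogonal polynomial ensemble \cite{Ko}, $\mathbb P(m\in X)$ is the
$m$th diagonal entry of the orthogonal projection in $\ell^2(\Z)$ onto
$\{P\sqrt\rho:\deg P<n\}$. It suffices to show that the union of these spaces is
dense. If $f$ is orthogonal to all of them, then
$\sum_mf(m)\sqrt{\rho(m)}\,e^{imz}$ is analytic in a strip around the real axis,
and all its derivatives vanish at $0$. Hence $f=0$, which proves \eqref{full}.

Next we find the law of $K$. Translating $X$ by one step gives
\begin{equation}\label{shift}
\mathbb P(X+1)=e^{\ep\eta(K(X)-\nu)}\,\mathbb P(X),\qquad
K(X+1)=K(X)-\mathbf 1(-1\in X).
\end{equation}
Summing over $X$, we get $\mathbb E\,e^{\ep\eta(K-\nu)}=1$ and
$\mathbb E\,e^{\ep\eta(\nu-K-1)}\le1$. Thus $K-\nu$ is tight. Moreover,
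\eqref{shift} gives
$$\mathbb P(K=k-1,\ 0\in X)=e^{\ep\eta(k-\nu)}\,\mathbb P(K=k,\ -1\in X).$$
Consider a subsequence along which $\nu-\lfloor\nu\rfloor$ and the law of
$K-\lfloor\nu\rfloor$ converge. By \eqref{full}, the conditions $0\in X$ and
$-1\in X$ disappear in the limit, and the resulting recursion determines the
limit law. It follows that
\begin{equation}\label{Klaw}
\sum_k\big|\mathbb P(K=k)-b_nE(k+\hf-\nu)^\eta\big|\to0,
\end{equation}
where the normalizing constants $b_n$ lie between two positive bounds.

Equip Laurent series in $\xi$ with the submultiplicative norm
$\|\sum a_k\xi^k\|=\sum|a_k|$. Since $\sum_m\|g_m-1\|<\infty$, there is a
constant $C$ with
$$\Big\|\prod_{m\in X}g_m-\prod_{m\in\Z}g_m\Big\|\le C\sum_{m\notin X}\|g_m-1\|.$$
The expectation of the right side tends to zero, by \eqref{full} and dominated
convergence. By the triple product identity, $\prod_{m\in\Z}g_m$ is a positive
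constant times $\sum_j\xi^jE(j-\hf)^{\bar\eta}$. Together with \eqref{Klaw},
this shows that the expectation in \eqref{gas} is within $o(1)$ in norm of a
series whose $k$th coefficient is a fixed positive multiple of
$$b_n\sum_{y\in\Z'}E(y+k-\nu)^\eta E(y)^{\bar\eta}
=b_n\sqrt T\,E(k-\nu)^\kappa\an{\nu-k}.$$
Here we used \eqref{sq} and \eqref{jac}. Since $\an{\nu-k}$ lies between two
positive bounds, we may cancel it.
\end{proof}

When Lemma \ref{l:gauss} is inserted into \eqref{dw}, the terms have varying
signs. The following identity shows that their sum is nevertheless bounded away
from zero.

\begin{lemma}\label{l:sum}
For $\mu,\nu\in\mathbb R$ and $0<z<1$,
\begin{multline*}
\sum_{k\in\Z}E(k-\nu)^\kappa\,
\frac{\theta_4(z+\eta(\mu+k))\,\theta_1(z+\eta(\nu-k))}
{\theta_4(\eta(\mu+k))\,\theta_1(z)}\\
=c\,\theta_4(z+\eta(\mu+\nu))\,\Psi(\mu,\nu),
\end{multline*}
where $c>0$ depends only on $T$ and $\eta$, and
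$$\Psi(\mu,\nu)=\sum_{\beta\in(\eta\mu+\Z)/\bar\eta}
\frac{E(\nu-\beta)^\kappa}{\theta_4(\beta|\tau/\bar\eta)}.$$
\end{lemma}

\begin{proof}
We omit positive factors that depend only on $T$ and $\eta$. Expand the left
side by \eqref{kron} and \eqref{jac}. By \eqref{sq}, it becomes the absolutely
convergent sum
$$E(z)\sum_{k,j\in\Z}\ \sum_{y\in\Z'}(-1)^{y-1/2}E(y+k-\nu)^\eta E(y)^{\bar\eta}\,
\frac{e^{\ep z(y+j-\eta(\mu+\nu))}}{1+e^{\ep(j-\eta(\mu+k))}}.$$
Take $y$, $M=y+j\in\Z'$ and $m=k-j\in\Z$ as new summation variables. Write
$Y=M+m=y+k$ and $\beta=(\eta\mu+m)/\bar\eta$. The denominator is then
$1+e^{\ep\bar\eta(Y-\beta-y)}$, so \eqref{appell} evaluates the sum over $y$.
Since $Y\in\Z'$, we are left with
$$\sum_{m,M}\frac{E(Y-\nu)^\eta E(Y-\beta)^{\bar\eta}}
{\theta_4(\beta|\tau/\bar\eta)}\,E(z)\,e^{\ep z(M-\eta(\mu+\nu))}.$$
By \eqref{sq}, the summand equals
$E(\nu-\beta)^\kappa E(M-\eta(\mu+\nu)-z)/\theta_4(\beta|\tau/\bar\eta)$. We sum
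over $M$ by \eqref{jac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
Take $\eta\gamma=\hf$ in \eqref{dw}. The coefficients of $G_{n,k}$ are then
uniformly bounded, and the factor on the left is bounded away from zero. Lemmas
\ref{l:gauss} and \ref{l:sum} give
$$Z_n(\mu)=c_n\big(c\,\Psi(\mu,\nu)+o(1)\big),$$
uniformly for real $\mu$. The function $\Psi$ lies between two positive bounds.
By Theorem \ref{t:ht},
$$\sum_k\Big|\frac{H_{n,k}}{c\,c_n^2}-E(k-\nu)^\kappa\,\Psi(\la+k,\nu)\Big|\to0,$$
and the sum of the main terms is bounded away from zero.

In $\Psi(\la+k,\nu)$, replace $\beta$ by $\beta-k$. The new variable runs over
$(\eta\la+\Z)/\bar\eta$, and the denominator is unchanged. Since
$$(k-\nu)^2+(k+\nu-\beta)^2=\hf\big((2k-\beta)^2+(2\nu-\beta)^2\big),$$
multiplication by $\an{\la+2k}^{1/2}$ gives \eqref{law}.
\end{proof}

\section{Three-colourings}\label{s:col}

Give an entry $\la+j$ the colour $j\bmod 3$. This identifies states with proper
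three-colourings of a square board with prescribed boundary. We use the
specialization of \cite{R1,R2}, which in our notation is $r=4$, $\eta=2/3$ and
$x_i=y_i=0$. Then $[\hf]=[1]$ and $\an{x+3/2}=\an x$, so every block has weight
\begin{equation}\label{colw}
\frac{\an\la\an{\la+1}\an{\la+2}}{\an a\an b\an c\an d}.
\end{equation}
Up to a factor that is the same for all states, the full weight is therefore
the product over all squares of the colour weights
\begin{equation}\label{tj}
t_j=\an{\la+j}^{-3}.
\end{equation}

Up to scaling, every non-constant positive triple $(t_0,t_1,t_2)$ arises in
this way with $\tau=iT$ and $\la$ real. To see this, map
$e^{-\pi T+4\pi i\la/3}$ to the class of $(\log t_j)_j$ in the plane
$\mathbb R^3/\mathbb R(1,1,1)$. This map is continuous on the unit disc, sends
$0$ to $0$, and intertwines rotations of order three. By \eqref{jac}, it tends
to infinity at the boundary. On circles near the boundary its winding number is
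thus $\pm1$ modulo $3$, so it is surjective.

\begin{corollary}\label{c:colour}
Choose a half-turn symmetric three-colouring of the $(2n+1)\times(2n+1)$ board
with probability proportional to the product of $t_j^{1/2}$ over all squares,
where $j$ is the colour of the square and $t_j$ is given by \eqref{tj}.
Represent the colours by $j=0,2,4$. As $n\to\infty$, the central square has
colour $j$ with probability $q_j/(q_0+q_2+q_4)+o(1)$, where
$$q_j=t_j^{-1/6}\,\theta_3\Big(\frac{j-n}6\,\Big|\,\frac\tau2\Big)\,
\theta_3\Big(\frac{j+n-4\la}6\,\Big|\,\frac\tau2\Big).$$
\end{corollary}

\begin{proof}
In \eqref{law} we now have $2\nu=n$ and $\beta\in2\la+3\Z$, so the denominator
is constant. Summing over $\beta$ by \eqref{jac}, we find that $\pi_n(k)$ is
proportional to
$$t_{2k}^{-1/6}\,e^{-\pi(2k-n)^2/(18T)}\,
\theta_3\Big(\frac{2k+n-4\la}6\,\Big|\,\frac\tau2\Big).$$
It remains to sum over $2k\in j+6\Z$, again by \eqref{jac}.
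\end{proof}

For quarter-turn symmetric states, the rotation preserves the central colour
and exchanges the other two. The colours are then counted by a single
statistic: the number $N_0$ of orbits of non-central interior squares that have
the central colour. Its generating function can be written without theta
functions. Let $S(u)=u+O(u^3)$ be the power series satisfying
$$S'^2=(1+16s\,S^2)\big(1+(s+3)(s-1)^3S^2\big),$$
and define polynomials $F_m(s)$ by
$$\phi=\frac S{1-4(s-1)^2S^2},\qquad
F_m(s)=\det_{0\le i,j\le m-1}
\left(\frac{\phi^{(2i+2j+1)}(0)}{(2i)!\,(2j+1)!}\right).$$

\begin{corollary}\label{c:qt}
Let $M=m(m-1)$ and $s^2=1+8t$. Summing over the quarter-turn symmetric states
of size $4m$, we have
$$\sum t^{N_0}=2^{m-12M}\,t^{m-\lceil4M/3\rceil}\,F_m(s)F_m(-s).$$
\end{corollary}

For instance, $F_1=1$ and $F_2=16(s^2-1)^2(s^2-s+4)$. The first two generating
functions are thus $2t$ and $2t^3(8t^2+9t+3)$. At $t=1$ they give Kuperberg's
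numbers $2$ and $40$.

\begin{proof}
Both sides are Laurent polynomials in $t$, so we may assume that
$t=(\an1/\an0)^3$, with $\tau=iT$. Let $n=2m$. There are $n^2$ orbits of blocks
and $n(n-1)$ orbits of non-central interior entries. By \eqref{colw},
\begin{equation}\label{Qcol}
Q_n(0)=\frac{(\an0\an1^2)^{n^2}\prod_{j=0}^{n-1}\an j}
{\an0\an n\an1^{3n(n-1)}\prod_{|j|<n}\an j^2}\sum t^{N_0}
=t^{-(n^2-n-\delta)/3}\sum t^{N_0},
\end{equation}
where $\delta=1$ if $n\equiv1\pmod3$ and $\delta=0$ otherwise.

To evaluate the pfaffians, put
$$\varphi_\sigma(z)=\frac{\theta_1'(0)\theta_\sigma(z)}{\theta_\sigma(0)\theta_1(z)},
\qquad a_\sigma=\varphi_\sigma(1/3),\qquad R=\frac{\theta_1(1/3)}{\theta_1'(0)},$$
so that $Ra_4=t^{1/3}$. The duplication formulas
$$\theta_1(2z)=2\theta_1(z)\prod_{\sigma=2}^4
\frac{\theta_\sigma(z)}{\theta_\sigma(0)},\qquad
\varphi_3(2z)+\varphi_4(2z)=\frac{\varphi_3(z)\varphi_4(z)}{\varphi_2(z)}$$
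give, at $z=1/3$, the relations $2R^3a_2a_3a_4=1$ and $1/a_2=1/a_3+1/a_4$. We
may therefore write
$$a_2=\frac{2a_4}{s+1},\qquad a_3=\frac{2a_4}{s-1},\qquad
t=\frac{a_4^2}{2a_2a_3}=\frac{s^2-1}8.$$

Let $b=a_4/(8t)$. Since $\varphi_2'=-\varphi_3\varphi_4$ and
$\varphi_\sigma^2-\varphi_2^2=a_\sigma^2-a_2^2$, we have
$S(u)=b/\varphi_2(u/b)$. Comparing zeros and poles gives
$$\varphi_2(z)^2-a_2^2=
\frac{\theta_1(\frac13+z)\theta_1(\frac13-z)}{R^2\theta_1(z)^2},$$
and hence $f_2(z/\eta)=\phi(bz)/(b\,a_2R^2[1])$. The same holds for $f_3$, with
$a_3$ and $-s$ in place of $a_2$ and $s$.

For an odd analytic function $f$, Taylor expansion shows that
$$\lim_{z\to0}\frac{\Pf\big(f(z_j-z_i)\big)}{\prod_{i<j}(z_j-z_i)}
=\Pf_{0\le i,j<n}\left(\frac{(-1)^if^{(i+j)}(0)}{i!\,j!}\right)
=\det_{0\le i,j<m}\left(\frac{f^{(2i+2j+1)}(0)}{(2i)!\,(2j+1)!}\right).$$
Thus $P_n^\sigma(0)=R^{2m^2-3m}a_\sigma^{-m}b^{2M}F_m(\pm s)$, with the plus
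sign for $\sigma=2$ and the minus sign for $\sigma=3$. By Theorem \ref{t:qt},
$$Q_n(0)=t^{(4m^2-6m)/3}(2t)^m(8t)^{-4M}F_m(s)F_m(-s).$$
We compare this with \eqref{Qcol} and note that
$(4M+\delta)/3=\lceil4M/3\rceil$.
\end{proof}

\end{document}
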